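\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dl}{\operatorname{dl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Tangles in the solid torus without associators]{A universal finite
type invariant for tangles in the solid torus, without associators}
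\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $N\geq 1$, tangles in the solid torus carry a filtration of Vassiliev
type in which winding numbers are counted modulo $N$. Using cyclotomic
associators and braided module categories, Brochier proved that this filtration
has a rational, functorial and combinatorial universal invariant. We give a
direct proof which needs neither. We observe that the invariant can be taken to
be strictly monoidal for the nesting of solid tori, and that by linear algebra
such an invariant exists over $\Q$ as soon as it exists over some nonzero
commutative $\Q$-algebra. Over a ring of functions of a small parameter, we
obtain one from the holonomy of the cyclotomic KZ connection, with no
regularization. We then show that a rational one can be computed degree by
degree.
\end{abstract}

\maketitle
\setcounter{section}{-1}

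\section{Introduction}

A knot invariant is of finite type if it vanishes on knots with sufficiently
many double points, where a double point stands for the difference between the
two possible crossings. Kontsevich~\cite{Kon} showed that all these invariants
come from a single one, with values in chord diagrams. For tangles this
universal invariant is a functor. The usual way to define it over $\Q$, in a
form which can be computed, is to build it from a Drinfeld
associator~\cite{Dr,LM,KT}.

For tangles in $\C^*\times[0,1]$, or B-tangles, chord diagrams also record
winding numbers, so there are infinitely many of them in each degree
(see~\cite{AMR,HM} for universal invariants in that setting).
Brochier~\cite{Br} restored finiteness by allowing a second kind of singularity:
the difference between $N$ turns around the axis and none. This gives the
$N$-filtration and, for each skeleton $S$, a graded space $B_N(S)$ of $N$-chord
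diagrams.

To construct a universal invariant, he extends the Shum--Reshetikhin--Turaev
theorem to braided module categories, and turns $N$-diagrams into such a
category by means of a Drinfeld associator and a cyclotomic associator. That
these exist over $\Q$ and can be found recursively rests on Enriquez's theory of
cyclotomic Grothendieck--Teichm\"uller groups~\cite{En,EF}; see~\cite{CG} for a
later, operadic account of that theory. We know of no other proof.

The purpose of this paper is to prove the main theorem of~\cite{Br} directly.

\begin{thm}\label{thm:main}
Let $N\geq1$. For each skeleton $S$ there is a $\Q$-linear map $Z$ from the span
of B-tangles with skeleton $S$ to the degree completion of $B_N(S)$, with the
following properties.
\begin{enumerate}[(a)]
\item $Z$ is compatible with composition, and also with nesting.
\item $Z$ preserves the filtrations, and its associated graded is an
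isomorphism: a singular B-tangle with diagram $D$ is sent to $D$ plus terms of
higher degree.
\item $Z$ is combinatorial: its value on an elementary slice is obtained by an
explicit rule from one of finitely many series of diagrams on at most two
strands, and an algorithm computes these series up to any given degree.
\end{enumerate}
\end{thm}

The proof rests on three observations. First, placing one solid torus around
another makes B-tangles a strict monoidal category. The same holds for
$N$-diagrams, and $Z$ can be chosen \emph{strictly} monoidal, so that no
parentheses or coherence axioms appear. Second, such a functor amounts to a
derivation lifting the degree operator. This is a linear condition, so it is
enough to construct $Z$ over any nonzero commutative $\Q$-algebra. Third, we can
choose an algebra in which logarithmically divergent integrals make sense as
they stand. The analysis then reduces to one estimate. The only result we quote
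is a Reidemeister theorem, Theorem~\ref{thm:pres}.

Several ingredients are borrowed. The connection is the one in~\cite{En}, and we
check its flatness by Kohno's criterion~\cite{Koh}. Caps are treated by pinching
two strands and correcting the zigzag, as in~\cite{Kon,LM}. Nesting is studied
in~\cite{MS}, and its counterpart for diagrams is read off from Brochier's
formula for the endomorphism $t^0$. The values of $Z$ on generators are
analogues of the dynamical braidings and dualities of~\cite{DRS}. Our
coefficient ring imitates Colombeau's generalized numbers~\cite{Col}. Obtaining
rationality from a derivation goes back to Drinfeld~\cite[\S5]{Dr} (see
also~\cite{Cor} for gradings of Lie algebras), and the recursive step is adapted
from~\cite{Dr,BN}.

Section~\ref{sec:def} describes B-tangles and Section~\ref{sec:diag} describes
$N$-diagrams. In Section~\ref{sec:kz} we construct an invariant over a large
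ring, and in Section~\ref{sec:main} we deduce Theorem~\ref{thm:main}.

\section{Definitions}\label{sec:def}

\subsection{The category of B-tangles}

A \emph{B-tangle} is an isotopy class of framed oriented tangles in
$\C^*\times[0,1]$ whose endpoints have positive real coordinates. Its
\emph{skeleton} is the underlying oriented $1$-manifold, with its ordered source
and target. We call $\{0\}\times[0,1]$ the \emph{axis}. Rational linear
combinations of B-tangles are the morphisms of a category $\T$ whose objects are
the words in $\{+,-\}$, where $+$ denotes a downward strand. The composite $fg$
is $g$ stacked above $f$.

The \emph{nesting} $f\ot g$ is obtained by placing $f$ in $\{|z|<1\}$ and $g$ in
$\{|z|>1\}$. It makes $\T$ a strict monoidal category. For all signs $x,y$, with
$\bar x=-x$, we have the following morphisms:
\begin{itemize}
\item $\sigma:xy\to yx$, the counterclockwise exchange of two points;
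\item $\theta:x\to x$, a full counterclockwise twist of the framing;
\item $\lambda:x\to x$, a full counterclockwise rotation of a point, together
with its framing, about the axis;
\item $\ev:x\bar x\to\emptyset$ and $\coev:\emptyset\to\bar xx$, which we call
the cap and the cup.
\end{itemize}
We write $\sigma_1=\sigma\ot1$, $\sigma_2=1\ot\sigma$, and likewise for $\theta$
and $\lambda$.

\begin{thm}[\cite{FY,Tu,MS}]\label{thm:pres}
As a linear strict monoidal category, $\T$ is generated by the invertible
morphisms $\sigma,\theta,\lambda$ and by $\ev,\coev$, subject to the following
relations for all orientations:
\begin{gather}
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\qquad
\lambda_2=\sigma\lambda_1\sigma,\label{R:braid}\\
\ev\lambda_1\lambda_2=\ev,\label{R:loop}\\
\ev\sigma^{-1}=\ev\theta_1=\ev\theta_2,\label{R:twist}\\
(1\ot\ev)\,\sigma_1^{\pm1}\sigma_2^{\pm1}=\ev\ot1,\label{R:slide}\\
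(\ev\ot1)(1\ot\coev)=1,\qquad(1\ot\ev)(\coev\ot1)=1.\label{R:zig}
\end{gather}
\end{thm}

The relations without $\lambda$ are the usual moves for framed tangles over a
disc~\cite{FY,Tu}. Here~\eqref{R:twist} says that $\theta$ is both the left and
the right positive curl, and the cup version of~\eqref{R:slide} follows by means
of~\eqref{R:zig}. By~\cite[Thm.~2.6 and \S5]{MS} (see also~\cite{HO}), one
passes to the annulus by adjoining $\lambda$, with the conditions that
$\lambda_2=\sigma\lambda_1\sigma$ and that $\lambda\ot\dots\ot\lambda$ commutes
with tangles over the disc. Commutation with $\sigma$ follows from the first
condition, which leaves only~\eqref{R:loop}.

\subsection{The $N$-filtration}

Fix $N\geq1$. A \emph{singular} B-tangle may have transverse double points and
may meet the axis. As in~\cite{Br}, we view it as a morphism of $\T$ by
resolving these singular points as $\sigma-\sigma^{-1}$ and $\lambda^N-1$
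respectively. After an isotopy, it is a composite of \emph{elementary slices}
$1_w\ot g\ot1_{w'}$, where $g$ is a generator or the inverse of one, and of
\emph{singular slices}
\[
1_w\ot(\sigma^2-1)\ot1_{w'},\qquad(\lambda^N-1)\ot1_w,
\]
in which $\sigma$ and $\lambda$ act on downward strands.

\begin{defi}
Let $\I_k$ be the span of the singular B-tangles with at least $k$ singular
points, and let $\gr\T=\bigoplus_k\I_k/\I_{k+1}$. An invariant has
\emph{$N$-finite type of degree at most $k$} if it vanishes on $\I_{k+1}$.
\end{defi}

\section{The category of $N$-chord diagrams}\label{sec:diag}

\subsection{Definition and relations}

An \emph{$N$-diagram} on a skeleton $S$ consists of:
\begin{itemize}
\item finitely many chords, each joining a point of $S$ to another point of $S$
or to a point of the axis;
\item finitely many labels in $\Z/N\Z$ on $S$, where adjacent labels add up and
the label $0$ may be erased;
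\item a residue in $\Z/2\Z$ for each component of $S$.
\end{itemize}
Its degree is the number of chords. We draw diagrams in the plane with the axis
on the left, so that the residue of a component is the parity of its number of
self-crossings, and we compose them by stacking. We write $P$, $\ev$, $\coev$
for the crossing, cap and cup without chords.

On vertical strands with signs $x_1,\dots,x_n$ we use the following notation,
omitting the index when $n=1$.
\begin{itemize}
\item $\tau_i$ is the label $x_i=\pm1$ on strand $i$, and $\kappa_i$ is a curl
on that strand.
\item $t_{ij}$ is $x_ix_j$ times the horizontal chord between strands $i$ and
$j$, and
\[
t_{ij}(a)=\tau_i^{-a}t_{ij}\tau_i^a,\qquad
\bar t_{ij}=\sum_{a\in\Z/N\Z}t_{ij}(a).
\]
\item $c_i$ is a short chord with both ends on strand $i$. The element
$\Gamma_i$ is the sum over $a$ of the same chord, with a label $a$ just before
its first end and $-a$ just after it.
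\item $t_{0i}$ is the chord from the axis to strand $i$. We put $u_i=t_{0i}$ if
$x_i=+$, and $u_i=\Gamma_i-t_{0i}$ if $x_i=-$.
\end{itemize}

\begin{defi}[\cite{Br}]
The space $B_N(S)$ is the rational span of the $N$-diagrams on $S$, modulo the
following local relations on downward strands:
\begin{gather}
[\tau_1\tau_2,t_{12}]=0,\qquad[\tau_1,u_1]=0,\tag{Nat}\label{nat}\\
[t_{12}(a),t_{13}(a+b)+t_{23}(b)]=0,\tag{4T}\label{4t}\\
[u_1,u_2+\bar t_{12}]=0,\tag{NT1}\label{nt1}\\
[t_{12}(a),u_1+u_2+\bar t_{12}]=0.\tag{NT2}\label{nt2}
\end{gather}
\end{defi}

These spaces are finite dimensional in each degree. They form a graded category
$\B$ with the same objects as $\T$. We write $\B^{\leq k}$ for its quotient by
the diagrams of degree greater than $k$.

\begin{rmk}
The picture of~\eqref{nt2} in the arXiv version of~\cite{Br} omits $u_1$. The
relation above is the one used there, and the one in~\cite{En}.
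\end{rmk}

\begin{prop}\label{prop:orient}
The defining relations hold for all orientations of the strands. The chord $c_i$
slides freely along its component. Moreover
\begin{equation}\label{eq:cap}
\ev\tau_1\tau_2=\ev,\qquad\ev(u_1+u_2+\bar t_{12})=0,\qquad
\ev\bigl(t_{13}(a)+t_{23}(a)\bigr)=0,
\end{equation}
where $\ev$ closes strands $1$ and $2$, and similarly for $\coev$.
\end{prop}

\begin{proof}
Put $s_i=u_i-\frac12\Gamma_i=x_i(t_{0i}-\frac12\Gamma_i)$ and consider the
relations
\begin{equation}\label{eq:s}
[s_1,s_2+\bar t_{12}]=0,\qquad[t_{12}(a),s_1+s_2]=0.
\end{equation}
Turning strand $i$ upside down reverses the order of what it carries, inverts
$\tau_i$, and changes the signs of $t_{ij}(a)$ and $s_i$. It therefore preserves
the form of~\eqref{4t} and~\eqref{eq:s}, in which every commutator changes sign.
It also preserves $[\tau_1\tau_2,t_{12}]=[\tau_1,t_{01}]=0$. Hence labels
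commute with $\bar t_{ij}$, with $\Gamma_i$ and with $u_i$. It remains to see
that~\eqref{eq:s} is equivalent to~\eqref{nt1} and~\eqref{nt2} for any
orientations, which follows from
\[
[\Gamma_1,\bar t_{12}]=0,\qquad[t_{12}(a),\Gamma_1+\Gamma_2+2\bar t_{12}]=0.
\]
To prove these two identities, sum~\eqref{4t} over $b$:
\begin{equation}\label{eq:sum}
[t_{12}(a),\bar t_{13}+\bar t_{23}]=0.
\end{equation}
Relations are local, so they persist when strands are joined end to end.
Sum~\eqref{eq:sum} over $a$ and join strands $1$ and $2$. Two of the four terms
cancel, which leaves the first identity. For the second, attach strand $3$
in~\eqref{eq:sum} to each of the four ends of strands $1$ and $2$ in turn, and
add the results.

Likewise, joining strands $1$ and $2$ in
\[
[t_{12},t_{13}+t_{23}]=0,\qquad[t_{12},s_1+s_2]=0,\qquad
\tau_2t_{12}\tau_1^{-1}=\tau_1^{-1}t_{12}\tau_2
\]
shows that $c$ slides past ends of chords and past labels. Finally,
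\eqref{eq:cap} holds because the two sides of a cap have opposite signs; in
particular $\ev(u_1+u_2)=\ev\Gamma_1=-\ev\bar t_{12}$.
\end{proof}

\subsection{Nesting of diagrams}

Let $f\ot1_x$ be $f$ with a vertical strand of sign $x$ added on the right. Let
$1_x\ot f$ be obtained by adding such a strand, numbered $*$, next to the axis,
and replacing every chord $t_{0j}$ by $t_{0j}+x_j\bar t_{*j}$. This does not
depend on the drawing, and it amounts to
\begin{equation}\label{eq:nest}
u_j\longmapsto u_j+\bar t_{*j}.
\end{equation}
Iterating these operations defines $1_w\ot f\ot1_{w'}$.

\begin{prop}
The formula $f\ot g=(f\ot1)(1\ot g)$ makes $\B$ a strict monoidal category.
\end{prop}

\begin{proof}
The substitution~\eqref{eq:nest} respects~\eqref{nat}, and it
respects~\eqref{nt2} by~\eqref{eq:sum}. To the left side of~\eqref{nt1} it adds
$[\bar t_{*1},\bar t_{*2}+\bar t_{12}]$, which vanishes by~\eqref{eq:sum}. So
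$1_x\ot-$ is a well defined functor.

It remains to check that $(f\ot1)(1\ot g)=(1\ot g)(f\ot1)$ when each of $f$ and
$g$ is a single crossing, cap, cup, label or chord. This is clear unless $g$ has
a chord on the axis. In that case we need $u_j+\sum_i\bar t_{ij}$, where $i$
runs over the strands of $f$, to commute with $f$. For a crossing or a label
this is immediate. For a cap or a cup it is~\eqref{eq:cap}, for $t_{ii'}$ it
is~\eqref{eq:sum}, and for $u_i$ it is~\eqref{nt1}.
\end{proof}

\subsection{Realization}

The \emph{diagram} of a sliced singular B-tangle is obtained by replacing
$\sigma^{\pm1},\theta^{\pm1},\lambda^{\pm1}$ by $P,\kappa,\tau^{\pm1}$, and the
two kinds of singular slices by $t_{i,i+1}$ and $u_1$. Thus chords record the
singular points, labels record the winding numbers modulo $N$, and residues
record the framing modulo $2$. Every diagram $D$ arises in this way from some
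singular B-tangle $T_D$, as one sees by slicing a drawing of $D$.

The next statement is in~\cite{Br}. The first half of our proof follows the
argument given there.

\begin{prop}\label{prop:real}
The assignment $D\mapsto T_D$ defines a functor $r:\B\to\gr\T$ which is
surjective on morphisms.
\end{prop}

\begin{proof}
Let $T$ and $T'$ have the same diagram, of degree $k$. Their singular points on
the axis occur in the same order. Hence, after an isotopy which does not move
double points around the axis, $T$ and $T'$ coincide in small balls about all
singular points. Outside these balls, corresponding arcs have the same winding
number modulo $N$. After inserting factors $\lambda^{\pm N}$ they are homotopic,
so they can be made to coincide by isotopies and crossing changes. These moves
preserve residues, so the framings now differ by an even number of twists on
each component. Twists slide through singular points, and a crossing change
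undoes $\theta^2$. Each insertion or crossing change modifies $T$ by an element
of $\I_{k+1}$. Thus $T_D$ is well defined modulo $\I_{k+1}$. Functoriality and
surjectivity are clear.

We check the relations in $\gr\T$, omitting $r$ from the notation. For a braid
$\beta\equiv1$ modulo $\I_1$, let $\langle\beta\rangle\in\I_1/\I_2$ be the class
of $\beta-1$. This class is additive in $\beta$, and commuting braids have
commuting classes. By~\eqref{R:braid}, $\lambda_1\lambda_2$ commutes with
$\sigma$ and $\lambda_1$. Since $\langle\sigma^2\rangle=t_{12}$ and
$\langle\lambda_1^N\rangle=u_1$, we get~\eqref{nat}.

Put $\mu=\sigma\lambda_1\sigma^{-1}$. Then $\lambda_2^N=(\mu\sigma^2)^N$ is the
product of $\mu^N$ and the conjugates $\mu^{-a}\sigma^2\mu^a$, $0\leq a<N$, so
\[
\langle\lambda_2^N\rangle=u_2+\bar t_{12}.
\]
Now~\eqref{nt1} holds because $\lambda_1^N$ commutes with $\lambda_2^N$,
and~\eqref{nt2} holds because $\lambda_1^N\lambda_2^N$ commutes with
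$\lambda_1^{-a}\sigma^2\lambda_1^a$. Finally, $\sigma_1^2$ commutes with
$\sigma_2\sigma_1^2\sigma_2$, whose class is $t_{13}+t_{23}$. Conjugating the
resulting relation by $\tau_1^{-a}\tau_3^b$ gives~\eqref{4t}.
\end{proof}

\subsection{Expansions}

Let $R$ be a nonzero commutative $\Q$-algebra. A subscript $R$ denotes extension
of scalars, and $\widehat\B_R$ is the degree completion of $\B_R$.

\begin{defi}\label{def:exp}
An \emph{expansion over $R$} is a linear strict monoidal functor
$Z:\T\to\widehat\B_R$, preserving objects and skeleta, such that the degree $0$
part of $Z(g)$ is the diagram of $g$ for each generator $g$, and such that on
downward strands
\[
Z(\sigma)^2\equiv1+t_{12},\qquad Z(\lambda)^N\equiv1+u
\qquad\text{modulo degree }\geq2.
\]
\end{defi}

\begin{prop}\label{prop:univ}
Let $Z$ be an expansion over $R$. Then $Z(T_D)$ is $D$ plus terms of higher
degree, $r$ is an isomorphism of monoidal categories, and $Z$ induces
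isomorphisms of filtered monoidal categories
$(\T/\I_{k+1})_R\cong\B_R^{\leq k}$.
\end{prop}

\begin{proof}
The first claim holds for slices, hence in general. So $Z$ preserves the
filtrations, and $\gr Z\circ r$ is the inclusion $\B\subset\B_R$. Thus the
surjection $r$ is bijective, with inverse $\gr Z$. Induction on $k$ gives the
isomorphisms. In particular $\I_k$ consists exactly of the morphisms whose image
has no term of degree less than $k$. Hence the filtration is compatible with
nesting, and all these isomorphisms are monoidal.
\end{proof}

\section{An expansion from the cyclotomic KZ connection}\label{sec:kz}

\subsection{The connection}

Put $\zeta=e^{2\pi\sqrt{-1}/N}$ and $\dl f=\frac1{2\pi\sqrt{-1}}\,df/f$. Let
$Y_n\subset\C^n$ be the complement of the hyperplanes $z_i=0$ and
$z_i=\zeta^az_j$, $i\neq j$. Below, $\ell$ denotes a linear equation of one of
them. For a word of length $n$, consider
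\[
\omega=\sum_iu_i\dl z_i+\sum_{i<j}\sum_{a\in\Z/N\Z}t_{ij}(a)\dl(z_i-\zeta^az_j).
\]

\begin{prop}[\cite{En}]
We have $d\omega=0$ and $\omega\wedge\omega=0$.
\end{prop}

\begin{proof}
The first equality is clear. Write $\omega=\sum_\ell A_\ell\dl\ell$. For an
intersection $V$ of two hyperplanes, let $\omega_V$ be the sum of the terms with
$\ell|_V=0$, and let $A_V$ be the sum of their coefficients. Then
$\omega\wedge\omega=\sum_V\omega_V\wedge\omega_V$.

The element $A_V$ commutes with each coefficient of $\omega_V$. This
is~\eqref{nt1} and~\eqref{nt2} if $V=\{z_i=z_j=0\}$, and~\eqref{4t} if
$V=\{z_i=\zeta^az_j=\zeta^{a+b}z_k\}$. In the other cases there are two
coefficients, on disjoint strands. Choose $\ell_0$ vanishing on $V$ and write
$\omega_V=A_V\dl\ell_0+\eta$. The form $\eta$ is pulled back from the projective
line $\mathbb P(\C^n/V)$, so $\omega_V\wedge\omega_V=\eta\wedge\eta=0$.
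\end{proof}

For a path $\gamma$ in $Y_n$, let $H(\gamma)\in\widehat\B_\C$ be the final value
of the solution of $dh=\omega h$ with initial value $1$. It is multiplicative,
and depends only on the homotopy class of $\gamma$. Let the group
$(\Z/N\Z)^n\rtimes S_n$ act on $Y_n$, with $\tau_i$ multiplying $z_i$ by
$\zeta^{-1}$, and view its elements $g$ as diagrams without chords. Since
$t_{ji}(a)=t_{ij}(-a)$ and $\tau_it_{ij}(a+1)\tau_i^{-1}=t_{ij}(a)$, we have
\begin{equation}\label{eq:equiv}
gH(\gamma)=H(g\gamma)g,
\end{equation}
where the signs are permuted along with the coordinates.

\subsection{The coefficient ring}

Let $\eps>0$ be a parameter tending to $0$. Call a complex function of $\eps$
\emph{moderate} if it is $O(|\log\eps|^m)$ for some $m$, and \emph{negligible}
if it is $O(\eps|\log\eps|^m)$ for some $m$. For the rest of this section,
\[
R=\{\text{moderate functions}\}/\{\text{negligible functions}\}.
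\]
This is a nonzero commutative $\C$-algebra. Points and paths may now depend on
$\eps$. A path $\gamma$ in $Y_n$ is \emph{moderate} if
$\int_\gamma|\dl\ell|=O(|\log\eps|)$ for every $\ell$.

\begin{prop}\label{prop:est}
The holonomy of a moderate path $\gamma$ defines a morphism of $\widehat\B_R$.
It is unchanged if the forms $\dl\ell$ in $\omega$ are modified by forms $\eta$
for which $\int_\gamma|\eta|$ is negligible.
\end{prop}

\begin{proof}
In degree $k$, $H(\gamma)$ is a fixed linear combination of $k$-fold iterated
integrals of the forms $\dl\ell$. An iterated integral of $\eta_1,\dots,\eta_k$
is multilinear, and is bounded by $\prod_i\int_\gamma|\eta_i|$.
\end{proof}

We use this through the identity
\begin{equation}\label{eq:drop}
\dl(\ell'+\ell'')=\dl\ell'+\frac v{1+v}\,(\dl\ell''-\dl\ell'),
\qquad v=\ell''/\ell'.
\end{equation}
If $v=O(\eps)$ uniformly along a moderate path, we may therefore replace
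$\dl(\ell'+\ell'')$ by $\dl\ell'$.

For instance, let $\gamma'$ and $\gamma''$ be moderate paths such that, at all
times, each coordinate $z_i$ of $\gamma'$ is $O(\eps)$ times each coordinate
$z_j$ of $\gamma''$. Then the path $(\gamma',\gamma'')$ is moderate, and along
it we may replace $\dl(z_i-\zeta^az_j)$ by $\dl z_j$. By~\eqref{eq:nest}, this
turns $\omega$ into $\omega\ot1+1\ot\omega$. The two summands commute, so
\begin{equation}\label{eq:fact}
H(\gamma',\gamma'')=H(\gamma')\ot H(\gamma'').
\end{equation}

\subsection{Braids}

A \emph{base point} is a point of the convex chamber $0<z_1<\dots<z_n$ which is
joined to $(1,\dots,n)$ by a moderate path in the chamber. Write $H(p\to q)$ for
the holonomy between two base points inside the chamber.

Call $p=(\eps^{a_1},\dots,\eps^{a_n})$ \emph{spread} if $a_1>\dots>a_n$ are
integers. It is a base point: interpolate the $\log z_i$ linearly and
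use~\eqref{eq:drop}, in which $|v|\leq1-1/n$. For such a point put
\[
F(p)=F(p_1)\ot\dots\ot F(p_n),\qquad
F(z)=\exp\Bigl(\frac{\log z}{2\pi\sqrt{-1}}\,u\Bigr).
\]
Interpolating in the same way between two spread points, we get
$H(p\to p')F(p)=F(p')$ from~\eqref{eq:fact}. So we can define
\[
F(q)=H(p\to q)F(p)
\]
for every base point $q$, independently of the spread point $p$.

Let $\beta$ be a braid in $\C^*\times[0,1]$, with its framing forgotten, and let
$q,q'$ be base points. Through the covering $z\mapsto z^N$, the braid lifts to a
homotopy class of paths $\gamma$ in $Y_n$ from $q$ to $g^{-1}q'$, for a unique
$g\in(\Z/N\Z)^n\rtimes S_n$. This class has a moderate representative, made of a
fixed path and two moderate paths in chambers. Set
\begin{equation}\label{eq:Z}
Z(\beta)=F(q')^{-1}\,g\,H(\gamma)\,F(q).
\end{equation}
By the definition of $F$, this does not depend on $q$ or $q'$.

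\begin{prop}\label{prop:braid}
On braids, $Z$ is compatible with composition and nesting. If
$K=F(1-\eps,1)$, then
\[
Z(\lambda)=\tau e^{u/N},\qquad Z(\sigma^{\pm1})=K^{-1}Pe^{\pm t_{12}/2}K.
\]
\end{prop}

\begin{proof}
Compatibility with composition follows from~\eqref{eq:equiv}. Take $q$ and $q'$
spread, and add to $\gamma$ a constant last coordinate $\eps^{-M}$, or a
constant first coordinate $\eps^M$, with $M$ large. Then~\eqref{eq:fact} gives
$Z(\beta\ot1)=Z(\beta)\ot1$ and $Z(1\ot\beta)=1\ot Z(\beta)$.

The braid $\lambda$ lifts to the arc from $1$ to $\zeta$, which gives the first
formula. For the second, take $q=q'=(1-\eps,1)$ and exchange the two coordinates
by a half-turn about their midpoint. Every term of $\omega$ other than
$t_{12}\dl(z_1-z_2)$ can be dropped by Proposition~\ref{prop:est}.
\end{proof}

\subsection{Tangles}

\begin{thm}\label{thm:R}
There is an expansion over $R$ which is given by~\eqref{eq:Z} on $\sigma$ and
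$\lambda$, and for which
\[
Z(\theta)=\kappa e^{c/2},\qquad Z(\ev)=\ev K.
\]
\end{thm}

\begin{proof}
These values have the leading terms required by Definition~\ref{def:exp}. We
check the relations of Theorem~\ref{thm:pres}, and define $Z(\coev)$ at the last
step. The relations~\eqref{R:braid} are identities between braids, so they hold
by Proposition~\ref{prop:braid}.

\emph{Relation~\eqref{R:loop}.} We have
$Z(\lambda)\ot Z(\lambda)=\tau_1\tau_2e^{(u_1+u_2+\bar t_{12})/N}$. This element
commutes with $K$, which is a series in $u_1$, $u_2$ and the $t_{12}(a)$. It is
absorbed by $\ev$ according to~\eqref{eq:cap}.

\emph{Relation~\eqref{R:twist}.} For $i=1,2$ we have $\ev P=\ev\kappa_i$ and
$\ev t_{12}=-\ev c_i$. Since $\kappa_i$ and $c_i$ slide freely,
\[
Z(\ev)Z(\sigma^{-1})=\ev Pe^{-t_{12}/2}K=Z(\ev)\,\kappa_ie^{c_i/2}.
\]

\emph{Relation~\eqref{R:slide}.} We compute the value of $Z$ on
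$\beta=\sigma_1^{\pm1}\sigma_2^{\pm1}$ with $q=(1-\eps,1,\eps^{-1})$ and
$q'=(\eps^2,1-\eps,1)$. Applying~\eqref{eq:fact} to the segment from $(\eps,1)$
to $(1-\eps,1)$ and a constant path, we get
\[
F(q)=K\ot F(\eps^{-1}),\qquad F(q')=F(\eps^2)\ot K.
\]
Let $\gamma$ keep $z_1=1-\eps$ and $z_2=1$ fixed, while $z_3$ runs along the
real line from $\eps^{-1}$ to $\eps^2$, passing above or below $1$ on a small
semicircle of fixed radius. This is a moderate lift of $\beta$, and $g$ is a
cyclic permutation with $(1\ot\ev)g=\ev\ot1$. Formula~\eqref{eq:Z} reads
\begin{equation}\label{eq:slide}
\bigl(F(\eps^2)\ot K\bigr)Z(\beta)=gH(\gamma)\bigl(K\ot F(\eps^{-1})\bigr).
\end{equation}
Along $\gamma$ we have $z_1-z_2=-\eps$, while the $|z_2-\zeta^az_3|$ stay
bounded away from $0$. By~\eqref{eq:drop} we may replace $\omega$ by
\[
u_3\dl z_3+\sum_a\bigl(t_{13}(a)+t_{23}(a)\bigr)\dl(z_2-\zeta^az_3).
\]
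The cap kills the sum by~\eqref{eq:cap}, and $(\ev\ot1)u_3=u(\ev\ot1)$. Hence
\[
(\ev\ot1)H(\gamma)=F(\eps^2)F(\eps^{-1})^{-1}(\ev\ot1).
\]
Composing~\eqref{eq:slide} with $1\ot\ev$ therefore gives
\[
F(\eps^2)\bigl(1\ot Z(\ev)\bigr)Z(\beta)=F(\eps^2)\bigl(Z(\ev)\ot1\bigr),
\]
and we cancel $F(\eps^2)$.

\emph{Relations~\eqref{R:zig}.} The endomorphism $\nu=(Z(\ev)\ot1)(1\ot\coev)$
equals $1$ in degree $0$, so it is invertible. Put
$Z(\coev)=(1\ot\nu^{-1})\coev$. Then the first zigzag equals $\nu^{-1}\nu=1$. In
any monoidal category this makes the second zigzag idempotent. It equals $1$ in
degree $0$, so it is also invertible, and hence it is the identity.
\end{proof}

\begin{rmk}
The element $K$ is Enriquez's cyclotomic KZ associator before its renormalization
at $z_1=z_2$. We have used neither the renormalized limit nor the associator
equations. Accordingly, we do not obtain the additional statement of~\cite{Br}
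that each cyclotomic associator gives a universal invariant.
\end{rmk}

\section{Construction of the rational invariant}\label{sec:main}

\subsection{Descent}

\begin{thm}\label{thm:Q}
There is an expansion over $\Q$.
\end{thm}

\begin{proof}
By a \emph{derivation} we mean a linear operator on morphisms which preserves
skeleta and satisfies the Leibniz rule for both composition and nesting.
Multiplication by the degree is a derivation of $\B_R^{\leq k}$. By
Theorem~\ref{thm:R} and Proposition~\ref{prop:univ}, it corresponds to a
derivation $E_R$ of $(\T/\I_{k+1})_R$ such that $E_R-j$ maps $\I_j$ into
$(\I_{j+1})_R$.

Choose a $\Q$-linear form $\varphi:R\to\Q$ with $\varphi(1)=1$. For $f$ in
$\T/\I_{k+1}$, let $E(f)$ be obtained by applying $\varphi$ to the coefficients
of $E_R(f)$. Applying $\varphi$ commutes with composing or nesting with a
rational morphism. Hence $E$ is a derivation of $\T/\I_{k+1}$, and
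$(E-j)\I_j\subset\I_{j+1}$.

It follows that $\prod_{j=0}^k(E-j)=0$. So $\T/\I_{k+1}$ is the direct sum of
the eigenspaces $\ker(E-j)$, and the $j$th one maps isomorphically onto
$\I_j/\I_{j+1}$. By the Leibniz rule, eigenvalues add under composition and
nesting. Composing with $r^{-1}$, we obtain monoidal isomorphisms
$\T/\I_{k+1}\to\B^{\leq k}$ whose associated graded is $r^{-1}$. They are
compatible as $k$ varies, and their limit is an expansion.
\end{proof}

\subsection{Recursive computation}

For $k\geq1$, a \emph{$k$-jet} is a functor $\T\to\B^{\leq k}$ satisfying the
conditions of Definition~\ref{def:exp}. By Theorem~\ref{thm:pres}, it is a
rational solution of an explicit finite system of polynomial equations, whose
unknowns are the coefficients of the images of the generators and their
inverses.

\begin{prop}\label{prop:jet}
Every $(k+2)$-jet agrees up to degree $k$ with an expansion over $\Q$.
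\end{prop}

\begin{proof}
Let $Z'$ be the jet, and let $Z$ be an expansion over $\Q$. Both induce
isomorphisms $\T/\I_{k+3}\to\B^{\leq k+2}$ with associated graded $r^{-1}$. So
$Z'=\alpha\circ Z$, where $\alpha$ is a monoidal automorphism of $\B^{\leq k+2}$
such that $\alpha-1$ raises degrees. Write $\log\alpha=\sum_{j\geq1}\delta_j$,
where $\delta_j$ is a derivation of degree $j$.

We claim that $\delta_j$ lifts to a derivation of $\B$ when $j\leq k$. On
diagrams with at most two chords it is already defined without truncation. Draw
an arbitrary diagram with horizontal chords at distinct heights, cut it into
horizontal strips containing at most one chord each, and define $\delta_j$ by
the Leibniz rule. The result does not depend on the cuts. Nor does it change
when a strip with at most two chords is replaced by an expression equal to it in
$\B$. The defining relations of $\B$ are replacements of this kind. Moreover,
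two drawings of the same diagram are joined by a generic homotopy which keeps
chords horizontal and slides labels and curls along the strands. At most two
chords are ever at the same height, so this homotopy is also a sequence of such
replacements. Thus $\delta_j$ is well defined on $\B$ and satisfies the Leibniz
rule for composition. It commutes with $1_w\ot-\ot1_{w'}$ in degrees $0$ and
$1$, hence in all degrees. This proves the claim.

Now $\exp(\delta_1+\dots+\delta_k)\circ Z$ is the required expansion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute a compatible sequence of jets, each of which is the truncation of an
expansion. A $4$-jet exists by Theorem~\ref{thm:Q}, so one can be found by
enumerating rational candidates. By Proposition~\ref{prop:jet}, its truncation
to degree $2$ comes from an expansion.

Suppose that a $k$-jet, $k\geq2$, comes from an expansion. Then it extends to a
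$(k+3)$-jet. The equations for the new terms are linear, because a product of
two of them has degree at least $2k+2>k+3$. Solve this finite linear system and
discard the terms of degrees $k+2$ and $k+3$. By Proposition~\ref{prop:jet}, the
resulting $(k+1)$-jet again comes from an expansion.

The limit of these jets is an expansion $Z$ over $\Q$. It satisfies (a) by
definition, and (b) by Proposition~\ref{prop:univ}. Its value on an elementary
slice is $1_w\ot Z(g)\ot1_{w'}$, which is obtained from $Z(g)$ by adding
vertical strands and applying~\eqref{eq:nest}. This gives (c).
\end{proof}

\begin{cor}
Let $\mathbb K$ be a field of characteristic $0$. Composition with $Z$
identifies the $\Q$-linear maps $B_N(S)^{\leq k}\to\mathbb K$ with the
$\mathbb K$-valued invariants of B-tangles with skeleton $S$ which have
$N$-finite type of degree at most $k$.
\end{cor}

\end{document}
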